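\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem{example}{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\EE}{\mathcal E}
\newcommand{\UU}{\mathcal U}
\newcommand{\CC}{\mathcal C}
\newcommand{\TT}{\mathcal T}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator{\supp}{supp}

\title[The tail of the Harnack radius]{The tail of the Harnack radius for random walk in balanced environments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
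In a balanced i.i.d.\ environment, not necessarily elliptic, the Harnack inequality is known to hold beyond a random radius with a stretched exponential tail. We show that the tail is at most exponential, and that it is exactly exponential if and only if at most one direction is almost surely available. For every finitely supported non-elliptic law we determine the order of the logarithm of the tail. It depends on two integers attached to the law, and can be a half-integer power or carry a logarithmic correction.
\end{abstract}

\maketitle

\section{Introduction}

Let $d\ge2$. A \emph{balanced environment} $\omega$ assigns to every $x\in\Z^d$ a probability vector $a(x)=(a_1(x),\dots,a_d(x))$. The random walk $(X_n)$ in $\omega$ steps from $x$ to each of $x\pm e_i$ with probability $a_i(x)/2$. Its quenched law and expectation are $P^x_\omega$ and $E^x_\omega$, and its generator is
\[
L_\omega f(x)=\sum_{i=1}^d\frac{a_i(x)}2\big[f(x+e_i)+f(x-e_i)-2f(x)\big].
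\]
The law of the environment is denoted by $P$. The following assumption, which is that of Berger, Cohen, Deuschel and Guo \cite{BCDG}, is always in force.

\begin{assumption}\label{ass:main}
The vectors $a(x)$ are i.i.d.\ with law $\nu$, and $\nu(a_i>0)>0$ for every $i$.
\end{assumption}

We may and do restrict to environments with all $a(x)$ in the closed support of $\nu$. Two integers measure how degenerate the law is.

\begin{definition}
Let $\UU=\{i:\min_{a\in\supp\nu}a_i>0\}$ be the set of uniformly elliptic directions, and put
\[
m=\max(1,|\UU|),\qquad k=\min_{a\in\supp\nu}\#\{i:a_i>0\}.
\]
\end{definition}

Thus $1\le m\le k\le d$, and $k=d$ exactly when the environment is uniformly elliptic.

\begin{example}\label{ex}
(a) If every site chooses one coordinate axis at random, then $m=k=1$.
(b) If $d=3$ and $a$ takes the two values $\frac12(1,1,0)$ and $\frac13(1,1,1)$, then $m=k=2$.
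(c) If $d=4$ and $a$ takes the two values $\frac13(1,1,1,0)$ and $\frac13(1,1,0,1)$, then $m=2$ and $k=3$.
\end{example}

\subsection{Main results}
Write $B_R(z)=\{x\in\Z^d:|x-z|<R\}$ and $B_R=B_R(0)$. For a finite set $B$, let $\partial B$ be its outer vertex boundary, $\overline B=B\cup\partial B$, and $\tau_B$ the exit time from $B$. A function $f:\overline B\to\R$ is \emph{harmonic in $B$} if $L_\omega f=0$ on $B$.

By Berger and Deuschel \cite{BD}, the rescaled walk converges to a Brownian motion with deterministic covariance $\Sigma=\operatorname{diag}(\bar a_1,\dots,\bar a_d)$, where $\bar a_i>0$ and $\sum_i\bar a_i=1$. Solutions of $\sum_i\bar a_i\partial_{ii}F=0$ are called $\Sigma$-harmonic. We measure the homogenization error in a ball by
\[
\EE_R(z)=R^{-2}\max_i\max_{x\in B_R(z)}\Big|E^x_\omega\sum_{n<\tau_{B_R(z)}}\big(a_i(X_n)-\bar a_i\big)\Big|,\qquad \EE_R=\EE_R(0).
\]

\begin{theorem}\label{thm:hom}
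For every $\eps>0$ there are $c,C>0$ such that $P(\EE_R>\eps)\le Ce^{-cR^k}$ for all $R\ge1$. If $F$ is continuous on the closed unit ball and $\Sigma$-harmonic inside, then, with $\tau=\tau_{B_R}$ and constants depending also on $F$,
\[
P\Big(\max_{x\in B_R}\big|E^x_\omega F(X_\tau/|X_\tau|)-F(x/R)\big|>\eps\Big)\le Ce^{-cR^k}.
\]
\end{theorem}

We say that the Harnack inequality holds at radius $R$ with constant $H$ if
\begin{equation}\label{eq:H}
\max_{B_R}f\le H\min_{B_R}f\quad\text{for every $f\ge0$ that is harmonic in $B_{2R}$.}
\end{equation}
The \emph{Harnack radius} $R_0=R_0(\omega,H)$ is the supremum of the radii $R\ge1$ at which \eqref{eq:H} fails, with $\sup\emptyset=1$. Let $H_\Sigma$ be the best constant in the same inequality for $\Sigma$-harmonic functions on $\R^d$. The main theorem of \cite{BCDG} states that for each $H>H_\Sigma$ the tail $P(R_0>M)$ is at most $\exp(-\gamma M^\beta)$, for some unspecified $\beta,\gamma>0$.

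For $k<d$ and $R\ge3$ define
\begin{equation}\label{eq:Phi}
\Phi(R)=\begin{cases}
R^{(k+1)/2}& \text{if } k<2m-1,\\
R^m/(\log R)^{m-1}& \text{if } k=2m-1,\\
R^m& \text{if } k>2m-1,
\end{cases}
\end{equation}
and for $k=d$ let $\Phi(R)=R^d$. Note that $\Phi(R)=R$ if $m=1$, and $\Phi(R)\ge R^{3/2}$ otherwise. Our main result is the following.

\begin{theorem}\label{thm:main}
For every $H>H_\Sigma$ there are $c,C>0$ such that
\[
P(R_0>M)\le Ce^{-c\Phi(M)}\qquad\text{for all }M\ge3.
\]
In particular, $P(R_0>M)\le Ce^{-cM}$ for every law that satisfies Assumption \ref{ass:main}.
\end{theorem}

The rate $\Phi$ is exact whenever the degeneracies in the support occur with positive probability.

\begin{assumption}\label{ass:atoms}
We have $k<d$, $\nu(a_j=0)>0$ for every $j\notin\UU$, and $\nu(\#\{i:a_i>0\}=k)>0$.
\end{assumption}

This holds for every non-elliptic law whose positive weights are bounded away from zero, and in particular for every finitely supported non-elliptic law.

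\begin{theorem}\label{thm:lower}
Under Assumption \ref{ass:atoms} there is $C$ such that, for every $H<\infty$ and all large $M$,
\[
P(R_0>M)\ge e^{-C\Phi(M)}.
\]
\end{theorem}

In the three cases of Example \ref{ex}, $-\log P(R_0>M)$ is therefore of order $M$, $M^{3/2}$ and $M^2/\log M$. Three obstructions lie behind \eqref{eq:Phi}. If $m=1$ or $k>2m-1$, a cheapest one is an $m$-dimensional plane that the walk cannot enter. If $k<2m-1$, it is a $k$-dimensional tube of length $R$ and width $\sqrt R$ that is much harder to enter than to run through. If $k=2m-1\ge3$, the tube is replaced by a horn made of about $\log R$ tubes of different widths.

Without Assumption \ref{ass:atoms} we can still say precisely when the tail is exponential.

\begin{theorem}\label{thm:dich}
Let $H>H_\Sigma$. If $\nu(a_i>0)=1$ for at most one $i$, then $-\log P(R_0>M)$ is of order $M$ as $M\to\infty$. Otherwise $M^{-1}\log P(R_0>M)\to-\infty$.
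\end{theorem}

The uniform law on the simplex has $m=k=1$ and falls under the second case. So Assumption \ref{ass:atoms} cannot be removed from Theorem \ref{thm:lower}. For laws in the second case that violate Assumption \ref{ass:atoms}, we do not determine the exact order of the tail.

Invariance principles for elliptic balanced environments are due to Lawler \cite{L82} and to Guo and Zeitouni \cite{GZ}. Under uniform ellipticity, the Harnack inequality is due to Kuo and Trudinger \cite{KT} and Lawler \cite{L91}, and strong quantitative homogenization results were obtained in \cite{AS,GPT}. In the non-elliptic setting the closest works are \cite{BCDG} and its parabolic counterpart by Berger and Criens \cite{BC}. Both give stretched exponential bounds with an unspecified exponent. Huang and Ma \cite{HM} recently treated degenerate continuum equations under an inverse moment condition on the ellipticity.

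Several ideas below are borrowed. The use of contact sets for difference equations goes back to \cite{KT}. The observation that contact cannot occur where the environment is locally homogenized is from \cite{BCDG}, as is the use of a coupling to bound oscillations. Passing from an oscillation bound to a Harnack inequality along points of growing value is the method of Fabes and Stroock \cite{FS}, used in random media in \cite{Ba,BCDG,BC}. The maximum principle is used to get around bad regions in \cite{BCDG,HM}. The new ingredients are a $k$-dimensional slice of the contact set that has small entropy (Lemma \ref{lem:contact}), the way such slices are assembled in Lemma \ref{lem:poly}, and the tubes of Section \ref{sec:lower}.

\subsection{Structure of the paper}
Section \ref{sec:perc} contains two percolation estimates for a random union of bad cubes. Theorem \ref{thm:hom} is proved in Section \ref{sec:hom}, and an oscillation inequality with the same tail in Section \ref{sec:osc}. These results are combined in Section \ref{sec:harnack} to prove Theorem \ref{thm:main}. Section \ref{sec:lower} contains the lower bounds, and Section \ref{sec:dich} completes the proof of Theorem \ref{thm:dich}. The constants $c,C$ may change from line to line.

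\subsection{Input from earlier work}
The processes $X_n$ and $|X_n|^2-n$ are martingales. Hence, for $\tau=\tau_{B_R(z)}$ and $x\in B_R(z)$,
\begin{equation}\label{eq:exit}
E^z_\omega\tau\ge R^2,\qquad E^x_\omega\tau\le(R+1)^2-|x-z|^2.
\end{equation}
Exit times from finite sets are thus finite, and the maximum principle holds. By the strong Markov property, every stopping time $\tau'\le\tau$ satisfies
\begin{equation}\label{eq:stop}
\Big|E^x_\omega\sum_{n<\tau'}\big(a_i(X_n)-\bar a_i\big)\Big|\le2R^2\EE_R(z).
\end{equation}
We use three known results. The two taken from \cite{BCDG} are purely qualitative.
\begin{enumerate}[({I}1)]
\item $\EE_R\to0$ in probability as $R\to\infty$.
\item There is $H_0>H_\Sigma$ such that \eqref{eq:H} holds with $H=H_0$ with probability tending to one as $R\to\infty$.
\item In any dimension, if all weights in $B_{2R}$ are at least $\kappa>0$, then \eqref{eq:H} holds with a constant depending only on $\kappa$ and the dimension \cite{KT,L91}.
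\end{enumerate}
In the numbering of the 2018 preprint, (I2) is contained in \cite[Theorem 1.6]{BCDG}, and (I1) follows from \cite[Theorem 1.4]{BCDG}. The latter says, for $F$ smooth and $\Sigma$-harmonic on the closed unit ball, that $F(\cdot/R)$ is uniformly within $o(1)$, in probability, of the harmonic function with the same boundary values on the discrete ball of radius $R$. Take $F(x)=x_i^2-\bar a_i|x|^2$, for which $L_\omega F=a_i-\bar a_i$. We obtain a function $\psi=o(R^2)$ with $L_\omega\psi=a_i-\bar a_i$ on $B_{R-1}$, and optional stopping gives (I1).

\section{Percolation estimates}\label{sec:perc}

A \emph{dyadic} number is an element of $\{1,2,4,\dots\}$. Fix $A\ge2d$ and a dyadic number $\ell$, the \emph{mesh}. A \emph{cube} is a set $Q=z_Q+\{0,\dots,r_Q-1\}^d$ with $r_Q\ge\ell$ dyadic and $z_Q\in r_Q\Z^d$. We put $\widehat Q=B_{Ar_Q}(z_Q)$. Suppose that every cube $Q$ is declared good or bad according to the environment in $\widehat Q$, and that
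\begin{equation}\label{eq:bad}
P(Q\text{ is bad})\le\exp\big(-\lambda(r_Q/\ell)^k\big).
\end{equation}
Let $S$ be the union of the bad cubes.

\begin{definition}
A sequence $x_1,\dots,x_N$ in $\Z^d$ is \emph{$K$-regular} if, with $x_0=0$,
\begin{enumerate}[(R1)]
\item every ball of radius $r\ge\ell$ contains at most $K(r/\ell)^k$ of its terms, and
\item $\sum_{i=1}^N\log(2+|x_i-x_{i-1}|/\ell)\le KN$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:peierls}
If $\lambda\ge\lambda_0(K,A,d)$, then for every $N\ge1$ the probability that $S$ contains a $K$-regular sequence of length at least $N$ is at most $2e^{-N}$.
\end{lemma}

\begin{proof}
It suffices to prove the bound $e^{-N}$ for length exactly $N$. Whether a sequence lies in $S$ depends only on the points $u_i=\lfloor x_i/\ell\rfloor\in\Z^d$. By (R2), the weight $\prod_i(2+|u_i-u_{i-1}|)^{-d-1}$ is at least $e^{-C(K,d)N}$, while the total weight of all sequences $(u_i)$ is at most $C(d)^N$. So there are at most $e^{CN}$ possible sequences $(u_i)$, with $C=C(K,d)$.

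Fix a $K$-regular sequence and suppose that it lies in $S$. Choose bad cubes $Q_i\ni x_i$, with sides $2^{j_i}\ell$. By the Vitali lemma there is $I\subset\{1,\dots,N\}$ such that the balls $\widehat Q_i$, $i\in I$, are disjoint, and the concentric balls of triple radius cover the sequence. By (R1), $\sum_{i\in I}2^{kj_i}\ge N/K'$, where $K'=K(3A)^k$. The data $I$ and $(j_i)_{i\in I}$ determine the selected cubes, and these are bad independently. Summing over the data, the probability that the sequence lies in $S$ is at most
\[
e^{-\lambda N/(2K')}\Big(1+\sum_{j\ge0}e^{-\lambda2^{kj}/2}\Big)^N.
\]
This is less than $e^{-(C+1)N}$ for large $\lambda$.
\end{proof}

The next lemma uses \eqref{eq:bad} only with $1$ in place of $k$.

\begin{lemma}\label{lem:path}
If $\lambda\ge\lambda_1(A,d)$, then for every $x$ and $R$ the probability that $S$ contains a nearest neighbor path from $x$ to distance $R$ from $x$ is at most $e^{-\lambda R/(8A\ell)}$.
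\end{lemma}

\begin{proof}
On this event, take a shortest sequence of bad cubes $Q_1,\dots,Q_n$ such that $x\in Q_1$, consecutive balls $\widehat Q_i$ intersect, and $Q_n$ contains a point at distance at least $R$ from $x$. Put $s_i=r_{Q_i}/\ell$, so that $\sum_is_i\ge R/(2A\ell)$. By minimality, non-consecutive balls are disjoint. Using either the odd or the even indices, we see that a given such sequence consists of bad cubes with probability at most $\exp(-\frac\lambda2\sum_is_i)$. The cube $Q_1$ is determined by $s_1$. Given $Q_i$ and $s_{i+1}$, there are at most $(5As_i)^d$ choices of $Q_{i+1}$. The probability is therefore at most
\[
e^{-\lambda R/(8A\ell)}\sum_{n\ge1}\Big(\sum_{s\text{ dyadic}}(5As)^de^{-\lambda s/4}\Big)^n,
\]
and the sum over $n$ is less than one for large $\lambda$.
\end{proof}

\section{Quantitative homogenization}\label{sec:hom}

Call $x$ a \emph{contact point} of $w:\overline{B_R}\to\R$ if some affine function dominates $w$ on $\overline{B_R}$ and equals $w$ at $x$. The following deterministic lemma takes the place of the Alexandrov--Bakelman--Pucci estimate.

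\begin{lemma}\label{lem:contact}
For every $\eps\in(0,1)$ there is $K=K(\eps,\nu)$ such that the following holds for every mesh $\ell$ and every $R\ge K\ell$. Suppose that $L_\omega w\ge-1$ on $B_R$, that $w\le0$ on $\partial B_R$, and that $\max w\ge\eps R^2$. Then there is a $K$-regular sequence of at least $K^{-1}(R/\ell)^k$ contact points $x$ of $w$, each of which satisfies $w(x)\ge\eps R^2/2$ and $B_\ell(x)\subset B_R$.
\end{lemma}

We also need to know that a small value of $\EE_R$ forces Brownian behavior, from every starting point.

\begin{lemma}\label{lem:clt}
Let $R_n\to\infty$, and let $\omega_n$ be balanced environments in which $\EE_{R_n}\to0$. Let $x_n\in B_{R_n}$ with $x_n/R_n\to x$. Run $X$ from $x_n$ in $\omega_n$ until it leaves $B_{R_n}$, and with the constant weights $\bar a$ afterwards. Then $X_{\lfloor R_n^2t\rfloor}/R_n$ converges in law to Brownian motion from $x$ with covariance $\Sigma$.
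\end{lemma}

Both lemmas are proved after the theorem.

\begin{proof}[Proof of Theorem \ref{thm:hom}]
Let $\eps<1$ and $\EE_R>\eps$. For some $i$ and some choice of sign, the function
\[
\chi(x)=\pm E^x_\omega\sum_{n<\tau_{B_R}}\big(a_i(X_n)-\bar a_i\big)
\]
has maximum greater than $\eps R^2$. It vanishes on $\partial B_R$, and $|L_\omega\chi|\le1$. So
\[
w(x)=\chi(x)+\tfrac\eps8\big(|x|^2-4R^2\big)
\]
satisfies the hypotheses of Lemma \ref{lem:contact} with $\eps/2$. Let $x$ be a contact point with $B_\ell(x)\subset B_R$, and let $\tau'=\tau_{B_\ell(x)}$. Since $X$ is a martingale, \eqref{eq:exit} gives
\[
0\ge E^x_\omega w(X_{\tau'})-w(x)\ge-\ell^2\EE_\ell(x)+\tfrac\eps8\ell^2.
\]
By \eqref{eq:stop}, the cube $Q\ni x$ of side $\ell$ then satisfies $\EE_{2d\ell}(z_Q)\ge\eps/(64d^2)$. Declare such cubes bad, and all other cubes good. By (I1), condition \eqref{eq:bad} holds with $A=2d$, and with $\lambda\to\infty$ as $\ell\to\infty$. Since $K$ does not depend on $\ell$, we can fix $\ell$ so that Lemma \ref{lem:peierls} applies. For $R\ge K\ell$ we get
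\[
P(\EE_R>\eps)\le2\exp\big(-K^{-1}(R/\ell)^k\big).
\]

The exit point from the unit ball is an almost surely continuous functional of the Brownian path. By Lemma \ref{lem:clt} and a subsequence argument, there is $\eps'>0$ such that the maximum in the second assertion is at most $\eps$ whenever $R\ge1/\eps'$ and $\EE_R\le\eps'$. So the second assertion follows from the first.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:contact}]
Let $V=\{(q(1),\dots,q(d)):q\text{ a real polynomial of degree}<k\}$. This space has dimension $k$, and a nonzero $v\in V$ has at most $k-1$ vanishing coordinates. Every $a\in\supp\nu$ has at least $k$ positive coordinates. By compactness there is $\theta\in(0,1]$ such that
\begin{equation}\label{eq:theta}
\sum_ia_iv_i^2\ge\theta|v|^2\qquad\text{for all }a\in\supp\nu,\ v\in V.
\end{equation}

\emph{Step 1: the contact points are interior.} For $|p|\le\eps R/8$, let $x(p)$ maximize $w(x)-p\cdot x$ over $\overline{B_R}$. Since $|x|\le2R$ on this set, $w(x(p))\ge\eps R^2/2$. By \eqref{eq:exit}, on $B_R$ we have
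\[
w(x)\le E^x_\omega\tau_{B_R}\le3R(R+1-|x|).
\]
Hence $B_{\eps R/8}(x(p))\subset B_R$, provided that $\eps R\ge24$.

\emph{Step 2: separation.} Let $x=x(p)$, $x'=x(p')$ and $v=p-p'$. The function $g(z)=w(x)+p\cdot(z-x)-w(z)$ satisfies
\begin{equation}\label{eq:g}
g(x)=0,\qquad L_\omega g\le1,\qquad g(z)\ge\max\big(0,\,v\cdot(z-x')\big).
\end{equation}
For the last inequality, note that $w(z)\le w(x')+p'\cdot(z-x')$ gives $g(z)\ge g(x')+v\cdot(z-x')$.

Suppose that $v\in V$ and $h:=\theta|v|/64\ge1$. Then $B_h(x)\subset B_R$ by Step 1. Let $\tau'=\tau_{B_h(x)}$ and $Y=v\cdot(X_{\tau'}-x)$. Under $P^x_\omega$ the variable $Y$ has mean zero, and $|Y|\le2h|v|$. By \eqref{eq:theta} and \eqref{eq:exit}, its variance is at least $\theta|v|^2h^2$. Hence $E^x_\omega Y_+=\frac12E^x_\omega|Y|\ge\theta h|v|/4$. Now \eqref{eq:g} gives
\[
\tfrac1{16}\theta h|v|=4h^2\ge E^x_\omega\tau'\ge E^x_\omega g(X_{\tau'})\ge\tfrac14\theta h|v|-|v|\,|x-x'|,
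\]
and therefore
\begin{equation}\label{eq:sep}
|x(p)-x(p')|\ge\theta^2|p-p'|/512.
\end{equation}

\emph{Step 3: choice of the slopes.} Let $v_1,\dots,v_k$ be an orthonormal basis of $V$. Put $s=512\ell/\theta^2$ and $n=\lfloor\eps R/(32ds)\rfloor$, which is positive if $K$ is large. For $|p_0|<\eps R/16$ consider the slopes
\[
p_\alpha=p_0+s\sum_i\alpha_iv_i,\qquad\alpha\in\{1,\dots,n\}^k.
\]
By \eqref{eq:sep}, $|x(p_\alpha)-x(p_\beta)|\ge\ell|\alpha-\beta|$. This gives (R1).

The function $\phi(p)=\max_x(w(x)-p\cdot x)$ is convex and $2R$-Lipschitz, and $\nabla\phi(p)=-x(p)$ almost everywhere. Its Hessian is a nonnegative matrix-valued measure, whose norm is bounded by its trace $\Delta\phi$. By the divergence theorem, $\Delta\phi$ gives mass at most $CR(\eps R)^{d-1}$ to the ball $\{|p|<\eps R/8\}$. Choose $p_0$ uniformly in $\{|p_0|<\eps R/16\}$. Integrating the Hessian along segments, after mollification, shows that for neighboring indices $\alpha,\beta$ the mean of $|x(p_\alpha)-x(p_\beta)|$ is at most
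\[
Cs\,\frac{R(\eps R)^{d-1}}{(\eps R)^d}=\frac{Cs}\eps.
\]
List the $n^k$ indices so that consecutive ones are neighbors. For some $p_0$, the distances between consecutive points $x(p_\alpha)$ sum to at most $Csn^k/\eps$. Since $\log(2+t)\le1+t$ and the first point has norm at most $R$, (R2) follows with a constant that does not depend on $\ell$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:clt}]
Fix $i$, and let $b_s=(a_i(X_s)-\bar a_i)\mathbf 1\{s<\tau_{B_{R_n}}\}$. Expand the square and apply the Markov property at time $s+1$ together with \eqref{eq:stop}. This gives
\[
E\Big(\sum_{s<u}b_s\Big)^2\le u+4uR_n^2\EE_{R_n},
\]
which is $o(R_n^4)$ for $u=\lfloor tR_n^2\rfloor$. The predictable covariation of $X$ at time $u$ is diagonal, with $i$-th entry $u\bar a_i+\sum_{s<u}b_s$. After rescaling, it converges in probability to $t\Sigma$. The martingale functional central limit theorem \cite[Theorem 7.1.4]{EK} now applies.
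\end{proof}

\section{An oscillation inequality}\label{sec:osc}

Given a dyadic number $A_*$, say that $\mathrm{Osc}(z,r)$ holds if every $f$ harmonic in $B_{A_*r}(z)$ satisfies
\[
\osc_{B_r(z)}f\le\tfrac12\osc_{B_{A_*r}(z)}f,\qquad\text{where }\osc_Bf=\max_Bf-\min_Bf.
\]
Let $q(r)$ be the probability that $\mathrm{Osc}(0,r)$ fails.

\begin{theorem}\label{thm:osc}
Let $k<d$. If $A_*$ is large enough, then $q(R)\le Ce^{-cR^k}$ for all dyadic $R$.
\end{theorem}

\begin{proof}
\emph{Step 1: choice of $A_*$.} If \eqref{eq:H} holds at radius $r\ge1$ with constant $H_0$, applying it to $f-\min_{B_{3r}}f$ gives
\[
\osc_{B_r}f\le(1-1/H_0)\osc_{B_{3r}}f.
\]
Iterating a fixed number of times and using (I2), we see that $q(r)\to0$ as $r\to\infty$ if $A_*$ is large.

Let $W$ be Brownian motion with covariance $\Sigma$, started in the closed unit ball. We take $A_*$ so large that two further properties hold. First, the laws of $W_{A_*}$ for any two starting points are within total variation distance $1/20$. Second, $W$ leaves the ball of radius $A_*/4$ before time $A_*$ with probability at most $1/40$.

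\emph{Step 2: a coupling.} Let $D\ge2A_*$ be dyadic, and put $r=R/D$ and $s=2^{-d}r$. To each $z\in\mathcal Z:=s\Z^d\cap B_{A_*R/2}$ attach the cell $C_z=z+[0,s)^d$, whose lattice points lie in $B_r(z)$. Call $z$ \emph{rough} if $\mathrm{Osc}(z,r)$ or $\mathrm{Osc}(z,A_*r)$ fails. We claim that there are $\eta>0$, independent of $D$, and $\eps=\eps(D)>0$ such that for $R\ge1/\eps$,
\begin{equation}\label{eq:oscclaim}
\EE_{A_*R}\le\eps\ \text{ and at most $\eta D^d$ rough points}\quad\Longrightarrow\quad\mathrm{Osc}(0,R).
\end{equation}

Let $n=A_*R^2$ and $\tau=\tau_{B_{3A_*R/4}}$. For $x\in B_R$ put $\mu_x(z)=P^x_\omega(X_n\in C_z,\,n<\tau)$. The Brownian analogues $\bar\mu_x(z)$ satisfy $\sum_z\min(\bar\mu_x(z),\bar\mu_{x'}(z))\ge0.9$ by Step 1, and $\bar\mu_x(z)\le C_0D^{-d}$ with $C_0$ independent of $D$. Take $\eta=0.1/C_0$. For fixed $D$ there are finitely many rescaled cells. So Lemma \ref{lem:clt} provides $\eps$ such that, under the hypotheses of \eqref{eq:oscclaim},
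\[
\sum_{z\text{ not rough}}\min\big(\mu_x(z),\mu_{x'}(z)\big)\ge\tfrac23\qquad\text{for all }x,x'\in B_R.
\]
The walks from $x$ and $x'$, stopped at time $n\wedge\tau$, can thus be coupled to end in the same non-rough cell with probability at least $2/3$. Let $f$ be harmonic in $B_{A_*R}$, with oscillation at most $1$ there. Since $B_{A_*^2r}(z)\subset B_{A_*R}$, its oscillation on a non-rough cell is at most $1/4$. Optional stopping gives $f(x)-f(x')\le\frac23\cdot\frac14+\frac13=\frac12$, which proves \eqref{eq:oscclaim}.

\emph{Step 3: a recursion.} Whether $z$ is rough depends on the environment in $B_{A_*^2r}(z)$. Any set of more than $\eta D^d$ points of $\mathcal Z$ contains at least $\eta'D^d$ points for which these balls are disjoint. Also $|\mathcal Z|\le CD^d$. Here $\eta'$ and $C$ do not depend on $D$. A union bound over the subsets of $\mathcal Z$ gives, for large $R$ and some $C_1\ge1$,
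\begin{equation}\label{eq:rec}
q(R)\le P(\EE_{A_*R}>\eps)+\Big[C_1\big(q(R/D)+q(A_*R/D)\big)\Big]^{\eta'D^d}.
\end{equation}
Since $k<d$, we can fix $D$ with $\eta'D^d\ge2D^k$. Put $\delta=1/(8C_1^2)$. By Step 1 and Theorem \ref{thm:hom}, there are $r_0$ and $c_1>0$ such that, for $R\ge r_0$, the bound \eqref{eq:rec} holds, $q(R)\le\delta/e$, and $P(\EE_{A_*R}>\eps)\le\frac\delta2e^{-c_1R^k}$. Let $b=\min(c_1,(Dr_0)^{-k})$.

The bound $q(R)\le\delta e^{-bR^k}$ holds for $r_0\le R\le Dr_0$. It extends to all larger dyadic $R$ by induction, because \eqref{eq:rec} then gives
\[
q(R)\le\tfrac\delta2e^{-bR^k}+(2C_1\delta)^2e^{-2bR^k}\le\delta e^{-bR^k}.\qedhere
\]
\end{proof}

\section{Proof of the Harnack inequality}\label{sec:harnack}

\subsection{Good cubes}
Until Subsection \ref{sec:const} we assume that $k<d$. Then $\Phi(R)\le R^{(k+1)/2}$ for $R\ge3$. Put $A=2^{d+7}A_*^2$, so that $A\ge80d$. Call a cube $Q$ of side $r\ge\ell$ \emph{good} if every $f\ge0$ harmonic in $\widehat Q$ satisfies
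\begin{enumerate}[(G1)]
\item $\min_Qf\le2^\gamma\min_{B_{20dr}(z_Q)}f$,
\item $\osc_Qf\le\frac14\osc_{\widehat Q}f$,
\item $\max_Qf\le H_0\min_Qf$, this last condition being imposed only if $r=\ell$.
\end{enumerate}

\begin{claim}\label{claim:good}
For a suitable $\gamma>0$, independent of $\ell$, condition \eqref{eq:bad} holds with $\lambda\to\infty$ as $\ell\to\infty$.
\end{claim}

\begin{proof}
Choose $\gamma$ so that Brownian motion with covariance $\Sigma$, started anywhere in the closed ball of radius $20d$, enters $(0,1)^d$ before leaving the ball of radius $30d$ with probability at least $2^{1-\gamma}$. By Lemma \ref{lem:clt}, if $r$ is large and $\EE_{40dr}(z_Q)$ is small, then the walk from any point of $B_{20dr}(z_Q)$ hits $Q$ before leaving $\widehat Q$ with probability at least $2^{-\gamma}$. This implies (G1). Condition (G2) follows from $\mathrm{Osc}(z_Q,2^dr)$ and $\mathrm{Osc}(z_Q,2^dA_*r)$. By Theorems \ref{thm:hom} and \ref{thm:osc}, (G1) and (G2) fail with probability at most $Ce^{-cr^k}$. By (I2), (G3) fails with probability tending to zero as $\ell\to\infty$.
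\end{proof}

Let $R$ be a large dyadic number and let $\Lambda_t=\{x\in\Z^d:|x|_\infty\le t\}$. Call a cube \emph{relevant} if its side is at most $R$ and it meets $\Lambda_{8R}$. In that case $\widehat Q\subset B_{2AR}$. Let $\mathcal F$ be the set of functions $f\ge0$ that are harmonic in $B_{2AR}$ and satisfy $\min_{B_R}f\le1$. For $x\in\Lambda_{8R}$, let $\rho(x)$ be the largest side of a relevant bad cube containing $x$, or $0$ if there is none.

Let $f\in\mathcal F$, and let $Q\ni x$ be a relevant cube with $r_Q>\rho(x)$. Then
\begin{equation}\label{eq:growth}
\min_Qf\le(2R/r_Q)^\gamma.
\end{equation}
To see this, apply (G1) to $Q$ and to all its ancestors up to side $R$. The ball in (G1) contains the parent cube, and at side $R$ it contains $B_R$. Combining \eqref{eq:growth} with (G3), we get
\begin{equation}\label{eq:Theta}
f\le\Theta:=H_0(2R)^\gamma\qquad\text{on }\Lambda_{8R}\setminus S.
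\end{equation}

\subsection{Main lemma}
The rate $\Phi$ is the cost of preventing \eqref{eq:Theta} from extending into $S$.

\begin{lemma}\label{lem:poly}
The mesh $\ell$ can be fixed so that, with probability at least $1-Ce^{-c\Phi(R)}$, every $f\in\mathcal F$ satisfies $f\le4\Theta$ on $\Lambda_{4R}$.
\end{lemma}

\begin{proof}
Suppose that the bound fails for $f$, and let $u=f/\Theta$. By \eqref{eq:Theta}, every point of $\Lambda_{8R}$ with $u>1$ lies in $S$.

Suppose first that $m=1$. By the maximum principle, a connected component of $\{u>1\}$ joins $\Lambda_{4R}$ to $\partial\Lambda_{5R}$. For large $\ell$, Lemma \ref{lem:path} bounds the probability of this by $CR^de^{-cR}$, as required.

Now let $m\ge2$. We will construct a $K$-regular sequence in $S$ of length at least $c\Phi(R)$. The constant $K$ will not depend on $\ell$, although $c$ and the lower bound on $R$ may. Claim \ref{claim:good} and Lemma \ref{lem:peierls} then finish the proof.

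\emph{Step 1: shells.} Let $K_1\ge4$ be an integer that serves in Lemma \ref{lem:contact} for $\eps=1/4$, and put $b=4K_1\ell$. Let $U(t)=\max_{\Lambda_t}u$ and $t_0=4R$. As long as $t_j<5R$, let $r_j$ be the least integer $r\in[b,R]$ with $U(t_j+r)\ge4U(t_j)$, or $R$ if there is none, and put $t_{j+1}=t_j+r_j$. This defines disjoint shells
\[
\{x:t_j<|x|_\infty<t_{j+1}\}\subset\Lambda_{6R},\qquad0\le j<J,
\]
with $J\le R$, $\sum_jr_j\ge R$, and $U(t_j)>4^{j+1}$ for $j<J$. If $r_j>b$, then $u<4U(t_j)$ on the $j$-th shell.

\emph{Step 2: a regular sequence in each shell.} By the maximum principle there is $y_j$ with $|y_j|_\infty=t_j+\lfloor r_j/2\rfloor$ and $u(y_j)\ge U(t_j)$. Put $h=r_j/4$, so that $\overline{B_h(y_j)}$ lies in the shell. If $r_j=b$, let $Z_j$ consist of the single point $y_j$. If $r_j>b$, let $Z_j$ be the sequence given by Lemma \ref{lem:contact} in $B_h(y_j)$ for the function
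\[
w(z)=\frac{h^2u(z)}{4U(t_j)}-|z-y_j|^2.
\]
The lemma applies because $L_\omega w=-1$, $w\le0$ on the boundary, and $w(y_j)\ge h^2/4$. In both cases:
\begin{itemize}
\item $Z_j\subset B_h(y_j)$, and $Z_j-y_j$ is $K_1$-regular;
\item $c_0(r_j/\ell)^k\le|Z_j|\le K_1(r_j/\ell)^k$, with $c_0>0$ independent of $\ell$;
\item $u\ge U(t_j)/2>4^j$ on $Z_j$.
\end{itemize}

\emph{Step 3: translation in the elliptic directions.} Let $\kappa>0$ be a lower bound for $a_i$, $i\in\UU$. Since $u$ is nonnegative and harmonic, $u(z\pm e_i)\ge\frac\kappa2u(z)$ for $i\in\UU$. Fix $\delta\in(0,1]$ with $(2/\kappa)^{d\delta}\le4$. If $v\in\Z^d$ is supported on the coordinates in $\UU$ and $|v|_\infty\le\delta j$, then $u>1$ on $Z_j+v$. Hence $Z_j+v\subset S$.

Choose a coordinate in which $|y_j|_\infty$ is attained, and a set $\UU_j\subset\UU$ of $m-1$ other coordinates. We use the translations
\[
v=\sum_{i\in\UU_j}\sigma_in_ir_je_i,\qquad n_i\in\{0,\dots,\lfloor\delta j/r_j\rfloor\},
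\]
where the signs $\sigma_i=\pm1$ are chosen with $\sigma_i\,y_j\cdot e_i\le0$. Since $\delta j\le R$, we have $|y_j+v|_\infty=|y_j|_\infty$. So all these translates of $Z_j$ stay in the $j$-th shell. List all their points, shell by shell and translate by translate, in such a way that consecutive translates in a shell are adjacent. The resulting sequence lies in $S$, and its length $N$ satisfies
\begin{equation}\label{eq:N}
N\ge c\sum_{j<J}r_j^k\max(1,j/r_j)^{m-1}.
\end{equation}

\emph{Step 4: the length.} Suppose that $\sum_{j\le\sqrt R}r_j\ge R/2$. Then H\"older's inequality gives
\[
N\ge c\sum_{j\le\sqrt R}r_j^k\ge cR^k/R^{(k-1)/2}=cR^{(k+1)/2}\ge c\Phi(R).
\]
Otherwise $\sum_{j>\sqrt R}r_j\ge R/2$, and we use $N\ge c\sum_{j>\sqrt R}r_j^{k-m+1}j^{m-1}$. If $k=m$, this is at least $cR^{(k+1)/2}$. If $k>m$, H\"older's inequality gives
\[
N\ge cR^{k-m+1}\Big(\sum_{\sqrt R<j\le R}j^{-(m-1)/(k-m)}\Big)^{-(k-m)}.
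\]
The sum, raised to the power $k-m$, is of order
\[
R^{(k-2m+1)/2},\qquad(\log R)^{m-1},\qquad R^{k-2m+1}
\]
for $k<2m-1$, $k=2m-1$ and $k>2m-1$ respectively. In each case $N\ge c\Phi(R)$.

\emph{Step 5: regularity.} In this step $C$ does not depend on $\ell$. Consider a ball of radius $r\ge\ell$. It meets at most four shells with $r_j>r$. In each of them it meets at most $C$ translates, and each translate contributes at most $K_1(r/\ell)^k$ points. In a shell with $r_j\le r$ it meets at most $C(r/r_j)^{m-1}$ translates. As $m\le k$, these contain at most $Cr_jr^{k-1}\ell^{-k}$ points in all. The widths $r_j\le r$ of the shells that meet the ball sum to at most $4r$. This proves (R1).

For (R2), the steps within a translate of $Z_j$ contribute at most $K_1|Z_j|$. The step to the next translate contributes at most $\log(2+2r_j/\ell)\le C|Z_j|$. The first step and the steps between shells contribute at most $CR\log R$ in total. This is less than $N$ for large $R$, since $\Phi(R)\ge R^{3/2}$.
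\end{proof}

From now on $\ell$ is fixed. The Fabes--Stroock iteration turns the polynomial bound into a constant one in $O(\log R)$ steps, and so few steps have negligible entropy.

\begin{proposition}\label{prop:crude}
There is $H_1=H_1(\gamma,A)$ such that for all dyadic $R\ge4$, with probability at least $1-Ce^{-c\Phi(R)}$, every $f\ge0$ harmonic in $B_{2AR}$ satisfies $\max_{B_R}f\le H_1\min_{B_R}f$.
\end{proposition}

\begin{proof}
We may take $R$ large. By homogeneity it suffices to show that $f\le H_1$ on $B_R$ for all $f\in\mathcal F$. Let $J=\lceil\log_2(4\Theta)\rceil$, which is of order $\log R$. Let $G$ be the event that there is no family of at most $J$ relevant bad cubes whose balls $\widehat Q$ are disjoint and whose sides sum to at least $R/(48A)$. There are at most $CR^d$ relevant cubes. By \eqref{eq:bad} and H\"older's inequality,
\begin{equation}\label{eq:G}
P(G^c)\le(CR^d)^J\exp\big(-cR^k/J^{k-1}\big)\le Ce^{-c\Phi(R)}.
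\end{equation}
We work on $G$ and on the event of Lemma \ref{lem:poly}. Put $s_j=2R(2^{j-1}H_1)^{-1/\gamma}$, and choose $H_1\ge2$ so that $\sum_{j\ge0}s_j\le R/(32A)$. For large $R$ we also have $J\ell\le R/(32A)$.

Suppose that $f(x_0)>H_1$ for some $x_0\in B_R$. Given $x_j\in\Lambda_{2R}$ with $f(x_j)>2^jH_1$, let $r_j$ be the least dyadic number that is at least $\max(s_j,\ell,2\rho(x_j))$. Either $r_j=2\rho(x_j)$, or $r_j\le2(s_j+\ell)$. On $G$ we have $\rho(x_j)<R/(48A)$, so $2Ar_j\le R$ in both cases. The cube $Q\ni x_j$ of side $r_j$ is good, and \eqref{eq:growth} gives $\min_Qf\le f(x_j)/2$. By (G2) there is $x_{j+1}\in\widehat Q\subset B_{2Ar_j}(x_j)$ with
\[
f(x_{j+1})\ge\osc_{\widehat Q}f\ge4\osc_Qf\ge2f(x_j).
\]
All these points lie in $\Lambda_{3R}$, where $f\le4\Theta$. So the sequence leaves $\Lambda_{2R}$ within $J$ steps.

The intervals with centers $|x_j|_\infty$ and radii $2Ar_j$ therefore cover $[R,2R]$. Those with $r_j\ne2\rho(x_j)$ have total length at most $R/2$. By the Vitali lemma, the others contain a disjoint subfamily of total length at least $R/6$. Each interval of the subfamily has length $8A\rho(x_j)$. It contains the sup norms of all points of $\widehat Q_j$, where $Q_j\ni x_j$ is the bad cube of side $\rho(x_j)$. So the balls $\widehat Q_j$ are disjoint, and the sides of the $Q_j$ sum to at least $R/(48A)$. This is impossible on $G$.
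\end{proof}

\subsection{The Brownian constant}\label{sec:const}
If $k=d$, the conclusion of Proposition \ref{prop:crude} holds in every environment, with $A=1$, by (I3). So we may now allow all $k$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $G_n(R)$ be the event that $\EE_{2R}\le1/n$ and that the conclusion of Proposition \ref{prop:crude} holds for every ball $B_r(z)$ with $z\in B_{2R}$ and dyadic $r\in[R/n,R]$. For fixed $n$, Theorem \ref{thm:hom} and Proposition \ref{prop:crude} give $P(G_n(R)^c)\le Ce^{-c\Phi(R)}$. We claim that for some $n$, the event $G_n(R)$ implies \eqref{eq:H} for all $R\ge n^2$.

If not, there are $R_n\ge n^2$, environments $\omega_n\in G_n(R_n)$, and functions $f_n\ge0$ that are harmonic in $B_{2R_n}$, with $\max_{B_{R_n}}f_n=1$ and $\min_{B_{R_n}}f_n<1/H$. Fix $\delta>0$. Chaining a bounded number of balls of radius comparable to $\delta R_n/A$ shows that $f_n\le C(\delta)$ on $B_{(2-\delta)R_n}$ for large $n$. Applying the proposition to $f_n$ minus its local minimum gives
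\[
\osc_{B_r(z)}f_n\le(1-1/H_1)\osc_{B_{4Ar}(z)}f_n
\]
for dyadic $r\in[R_n/n,R_n]$ with $B_{4Ar}(z)\subset B_{2R_n}$. By iteration, the functions $f_n(\lfloor R_n\,\cdot\rfloor)$ are asymptotically equicontinuous. A subsequence converges locally uniformly in $\{|x|<2\}$ to a continuous function $F\ge0$. By optional stopping and Lemma \ref{lem:clt}, in every ball $\{|x|<2-\delta\}$ the function $F$ is the Brownian expectation of its boundary values. So $F$ is $\Sigma$-harmonic. On the closed unit ball its maximum is $1$ and its minimum is at most $1/H$. This contradicts $H>H_\Sigma$, and the claim follows.

The sets $B_R$ and $B_{2R}$ depend on $R$ only through the integer $\lceil4R^2\rceil$. Hence
\[
P(R_0>M)\le\sum_{j\ge4M^2}Ce^{-c\Phi(\sqrt j/2)}\le C'e^{-c'\Phi(M)}.\qedhere
\]
\end{proof}

\section{Lower bounds}\label{sec:lower}

For $I\subset\{1,\dots,d\}$, let $\Pi_I$ be the sublattice spanned by the vectors $e_i$, $i\in I$.

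\begin{lemma}\label{lem:plane}
Let $1\le|I|<d$, and suppose that $\nu(a_j=0)>0$ for all $j\notin I$. Then for every $R>1$, with probability at least $\exp(-CR^{|I|})$, inequality \eqref{eq:H} fails for all $H$.
\end{lemma}

\begin{proof}
Fix $i\in I$. For all $x\in\Pi_I\cap B_{2R}$ and $j\notin I$, require that $a_i(x)>0$ and $a_j(x\pm e_j)=0$. This puts one condition of positive probability on each of $O(R^{|I|})$ sites. The walk then cannot enter $\Pi_I$ up to time $\tau=\tau_{B_{2R}}$. The function $f(x)=P^x_\omega(X_\tau\in\Pi_I)$ is therefore zero off $\Pi_I$, while $f(0)>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
If $m=1$ or $k>2m-1$, apply Lemma \ref{lem:plane} with $I\supset\UU$ and $|I|=m$. So assume that $2\le m\le k\le2m-1$, and, after relabeling, that $1\in\UU$.

By Assumption \ref{ass:atoms} there are $I\supset\UU$ with $|I|=k$, and $\kappa\in(0,1)$, such that with positive probability a site is of \emph{type $I$}. By this we mean that $a_i\ge\kappa$ for $i\in I$ and $a_i=0$ for $i\notin I$. Call a site \emph{leaking} if $\sum_{i\notin I}a_i\ge\kappa$. If $a_j=0$ for some $j\in I$, then $a_i>0$ for some $i\notin I$, by the definition of $k$. After decreasing $\kappa$, we may thus assume that a site is leaking with positive probability, and that for each $j\in I\setminus\UU$ a site is leaking and has $a_j=0$ with positive probability.

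Write the points of $\Pi=\Pi_I$ as $(x_1,x',x'')$, where $x'$ collects the coordinates in $\UU\setminus\{1\}$ and $x''$ those in $I\setminus\UU$. If $k=m$, read $|x''|_\infty=0$.

\emph{Step 1: the core.} Let $R$ be large and $N=\lceil2R\rceil$. Put $J=1$ if $k<2m-1$, and $J=\lfloor\frac14\log_2N\rfloor$ if $k=2m-1$. For $0\le s<J$ let
\[
D=\lceil N/J\rceil,\qquad w_s=2^s\lceil\sqrt N\,\rceil,\qquad\rho_s=\lceil D/w_s\rceil,
\]
so that $2\le\rho_s\le w_s\le D$. The \emph{core} is $\CC=\bigcup_s\CC_s$, where
\[
\CC_s=\{x\in\Pi:\ sD\le x_1\le(s+1)D,\ |x'|_\infty\le\rho_s,\ |x''|_\infty\le\rho_s\}.
\]
We require all its sites to be of type $I$. Let $\Lambda=\{|x|_\infty<N\}\supset B_{2R}$, $\tau=\tau_\Lambda$, and $f(x)=P^x_\omega(X_\tau\in\CC)$. Then $f$ is harmonic in $\Lambda$ and $f(0)>0$. We claim that
\begin{equation}\label{eq:core}
f(z)\le e^{C_1w_s}f(0)\qquad\text{for }z\in\CC_s\text{ with }z_1\le N,
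\end{equation}
where $C_1$ depends only on $\kappa$ and $d$.

On $\CC\cap\Lambda$, the restriction of $f$ to $\Pi$ solves a uniformly elliptic equation in $k$ dimensions. A single step in $\Pi$ from a site of $\CC\cap\Lambda$ increases $f$ by a factor of at most $2/\kappa$. Along the axis of $\CC_t$, (I3) lets us advance a distance of order $\rho_t$ at the cost of a constant factor. We use single steps within distance $\rho_t$ of the ends of $\CC_t\cap\Lambda$, and to pass from the axis to $z$. The logarithm of the total factor is at most
\[
C\sum_{t\le s}(D/\rho_t+\rho_t)\le C\sum_{t\le s}2w_t\le C_1w_s,
\]
which proves \eqref{eq:core}.

\emph{Step 2: the shield.} Choose $C_2$ with $(1-\kappa)^{C_2}\le e^{-C_1-1}$, and let $W_s=\lceil C_2w_s\rceil$. Let $\TT=\bigcup_s\TT_s$, where
\[
\TT_s=\{x\in\Pi:\ sD-W_s\le x_1\le(s+1)D+W_s,\ |x'|_\infty\le\rho_s+W_s,\ |x''|_\infty\le\rho_s+1\}.
\]
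We impose two more requirements.
\begin{enumerate}[(a)]
\item Every $x\in\TT\setminus\CC$ is leaking. If there is exactly one $j\in I\setminus\UU$ with $|x_j|=|x''|_\infty$, then also $a_j(x)=0$.
\item For every $x\in\TT$ and $j\notin I$, $a_j(x\pm e_j)=0$.
\end{enumerate}
By (a), a step from a site of $\TT\setminus\CC$ cannot decrease $|x''|_\infty$. By (b), the walk cannot step into $\TT$ from outside $\Pi$.

Each site carries at most one of finitely many conditions, each of positive probability. So all our requirements hold with probability at least $e^{-C|\TT|}$. Moreover $|\TT_s|\le CDw_s^{m-1}\rho_s^{k-m}$. If $J=1$, this is at most $CN^{(k+1)/2}$. If $k=2m-1$, it is at most $CD^m$, and then $|\TT|\le CN^m/(\log N)^{m-1}$. In both cases $|\TT|\le C\Phi(R)$.

\emph{Step 3: the core is hard to enter.} Start the walk at $y=e_j$ with $j\notin I$. Suppose that it first visits $\CC$ at a time $n\le\tau$, and that $X_n\in\CC_s$. We show by induction on $t=1,\dots,W_s$ that $t\le n$, $X_{n-t}\in\TT_s\setminus\CC$ and $|X''_{n-t}|_\infty\le\rho_s$.

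The site $X_{n-t+1}$ lies in $\TT_s$, so it differs from $y$, and $t\le n$. By (b), $X_{n-t}\in\Pi$. This site is within distance $t$ of $\CC_s$, and $|X''_{n-t}|_\infty\le\rho_s+1$. So it lies in $\TT_s$, and it is outside $\CC$ by the choice of $n$. Finally, (a) gives $|X''_{n-t}|_\infty\le|X''_{n-t+1}|_\infty\le\rho_s$.

Starting from some time before $\tau$, the walk has thus made $W_s$ consecutive steps inside $\Pi$, each from a leaking site. This has probability at most $(1-\kappa)^{W_s}E^y_\omega\tau\le dN^2(1-\kappa)^{W_s}$. By the strong Markov property and \eqref{eq:core},
\[
f(y)\le dN^2\sum_{s<J}(1-\kappa)^{W_s}e^{C_1w_s}f(0)\le dN^2Je^{-\sqrt N}f(0).
\]
So \eqref{eq:H} fails once $R$ is large in terms of $H$. Taking $R=M+1$ proves the theorem.
\end{proof}

The exponent in Theorem \ref{thm:hom} is also optimal under Assumption \ref{ass:atoms}. With probability at least $e^{-CR^k}$, all sites of $\Pi_I\cap B_R$ are of type $I$. The walk from $0$ then stays in $\Pi_I$ until it leaves $B_R$, and \eqref{eq:exit} gives $\EE_R\ge\bar a_j$ for $j\notin I$.

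\section{Laws with two available directions}\label{sec:dich}

The first assertion of Theorem \ref{thm:dich} follows from Theorem \ref{thm:main} and from Lemma \ref{lem:plane} with $|I|=1$. For the second, suppose that $a_1>0$ and $a_2>0$ almost surely. If $k=d$, Theorem \ref{thm:main} suffices, so let $k<d$. Call a function of $R$ \emph{negligible} if it is $O(e^{-\beta R})$ for every $\beta$. We show in turn that the error probabilities of Sections \ref{sec:hom}--\ref{sec:harnack} are negligible.

\emph{Step 1: homogenization.} The proof of Lemma \ref{lem:contact} remains valid with $1$ in place of $k$, the space $V$ being spanned by $v_1=(1,\dots,1)/\sqrt d$. We apply it to the function $w$ from the proof of Theorem \ref{thm:hom}, keep the bad cubes defined there, and write $\eps$ for the parameter of the lemma. Fix an integer $T$. Instead of one row of slopes we use $T$ rows,
\[
p_{\alpha,t}=p_0+s\alpha v_1+\frac{\eps Rt}{32T}e_1,\qquad1\le\alpha\le n,\quad1\le t\le T.
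\]
As before, all the points $x(p_{\alpha,t})$ lie in bad cubes of side $\ell$, and within a row they satisfy $|x(p_{\alpha,t})-x(p_{\alpha',t})|\ge\ell|\alpha-\alpha'|$. For a suitable $p_0$, listing them row by row gives (R2) with a constant independent of $T$ and $\ell$. By the count in Lemma \ref{lem:peierls}, there are at most $e^{C_3Tn}$ possibilities for their sequence of cubes, with $C_3$ independent of $T$ and $\ell$.

Call a point $x$ \emph{shared} if there is a point $x'$ in another row such that the cubes $Q\ni x$ and $Q'\ni x'$ satisfy $\widehat Q\cap\widehat Q'\ne\emptyset$. Then $|x-x'|\le4A\ell$. The difference $v$ of the two slopes has all its coordinates after the first equal. So $|v_i|\ge|v|/\sqrt d$ for some $i\in\{1,2\}$, and also $|v|\ge\eps R/(64T)$. By \eqref{eq:g}, $g(z)\ge|v|$ at one of the points $z=x\pm5Ad\ell e_i$. On the other hand, $g(x)=0$, and \eqref{eq:g} gives
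\[
g(y\pm e_i)+1\le\frac3{a_i(y)}\big(g(y)+1\big).
\]
So some site within distance $5Ad\ell$ of $x$ has $\min(a_1,a_2)\le\kappa_R$, where $\kappa_R$ is deterministic and tends to zero as $R\to\infty$.

Fix the sequence of cubes. In what follows $c$ does not depend on $T$ or $\ell$. If some row has at least $n/2$ shared points, then $cn$ disjoint prescribed regions of volume $C\ell^d$ each contain such a site. This has probability $o(1)^{cn}$ as $R\to\infty$. Otherwise at least $Tn/2$ points are not shared, and $cTn$ of their cubes have disjoint balls $\widehat Q$. These cubes are all bad with probability at most $e^{-c\lambda Tn}$. Fix $\ell$ so that $c\lambda\ge C_3+1$. The total probability is then at most $e^{-Tn}$ for large $R$. Since $n$ is of order $R$ and $T$ is arbitrary, the error probability in Theorem \ref{thm:hom} is negligible.

\emph{Step 2: oscillation.} In \eqref{eq:rec} the first term is now negligible, and $\eta'D^d\ge2D$. So $q(R)=O(e^{-\beta R})$ implies $q(R)=O(e^{-2\beta R})$. By Theorem \ref{thm:osc} and iteration, $q$ is negligible.

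\emph{Step 3: the polynomial bound.} By Steps 1 and 2, a cube of side $r$ violates (G1) or (G2) with a probability that is negligible in $r$. By Theorem \ref{thm:main}, a cube of side $\ell$ violates (G3) with probability at most $Ce^{-c\ell}$.

Fix $\beta>0$, and let $\ell'=T\ell$ with $T$ dyadic. Call a cube of side greater than $\ell'$ \emph{very bad} if it is bad. Call a cube of side $\ell'$ \emph{very bad} if it contains one of the following:
\begin{enumerate}[(i)]
\item a bad cube of side in $(\ell,\ell']$;
\item a full layer of $T^2$ bad cubes of side $\ell$, parallel to $e_1$ and $e_2$;
\item a site with $\min(a_1,a_2)<\kappa$.
\end{enumerate}
This depends only on the environment in $\widehat Q$. For large $\ell$, event (ii) has probability at most $T^de^{-cT^2\ell}$. Choosing first $T$ large, then $\ell$ large, and then $\kappa$ small, we can ensure that every cube of side $r\ge\ell'$ is very bad with probability at most $e^{-\beta r}$.

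Suppose that $x\in\Lambda_{6R}$ lies in no very bad cube. Then its cube of side $\ell'$ contains a point $y\notin S$ that differs from $x$ only in the first two coordinates. By \eqref{eq:Theta}, every $f\in\mathcal F$ satisfies
\[
f(x)\le(2/\kappa)^{2\ell'}f(y)\le(2/\kappa)^{2\ell'}\Theta.
\]
Now argue as in the case $m=1$ of Lemma \ref{lem:poly}, applying Lemma \ref{lem:path} to the very bad cubes, with mesh $\ell'$ and $\lambda=\beta\ell'$. We obtain the conclusion of Lemma \ref{lem:poly}, with $\Theta$ multiplied by a constant, outside an event of probability $CR^de^{-\beta R/(8A)}$.

\emph{Step 4: conclusion.} In the proof of Proposition \ref{prop:crude} we still have $J=O(\log R)$. In a family of at most $J$ cubes, those of side less than $\sqrt R$ have total side $o(R)$. A larger cube of side $r$ is bad with a probability negligible in $r$. So the probability in \eqref{eq:G} is negligible. Since $H_1$ does not depend on $\beta$, and $\beta$ is arbitrary, Proposition \ref{prop:crude} holds with a negligible error probability. The proof of Theorem \ref{thm:main} now shows that $P(R_0>M)$ is negligible in $M$. This completes the proof of Theorem \ref{thm:dich}.\qed

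\end{document}
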